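\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\floor[1]{\lfloor #1 \rfloor}
\newcommand\ceil[1]{\lceil #1 \rceil}
\renewcommand\Pr{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\DeclareMathOperator{\cf}{circ}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{Long cycles in random subgraphs of digraphs:\\ the complete digraph is extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Starting from an $n$-vertex digraph $D$ of minimum out-degree at least $k$, form $D[p]$ by
keeping arcs independently with probability $p$. Krivelevich, Lee and Sudakov observed that
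$D[p]$ may be acyclic when $n$ is very large, so that their theorem on long cycles fails for
digraphs. We show that the size of $n$ is the only obstacle. If $\log n=o(k)$ then, for every $p$,
the longest directed cycle in $D[p]$ is with high probability at least as long as that in the
binomial random digraph on $k+1$ vertices, up to an error $o(k)$. The same holds for the order of the largest
strong component. When $pk\to\infty$, we find a cycle of length $(1-o(1))k$ under the weaker
condition $\log n=o(pk^2)$, which is best possible.
\end{abstract}

For each $k$, let $D=D_k$ be a digraph with $n=n(k)$ vertices, all of out-degree at least $k$.
(There are no loops or repeated arcs, though $uv$ and $vu$ may both be arcs. Paths and cycles are
always directed.) Given $p=p(k)$, write $D[p]$ for the random subdigraph in which the arcs of $D$
are present independently with probability $p$. Taking $D$ to be the complete digraph $K$ on $k+1$
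vertices gives the binomial random digraph. We write $\cf(G)$ for the length of a longest
cycle in $G$, and \emph{whp} for `with probability tending to $1$ as $k\to\infty$'.

The undirected version of this model has been studied extensively. Krivelevich, Lee and
Sudakov~\cite{KLS} found a cycle of length $(1-o(1))k$ whenever $pk\to\infty$, and
Riordan~\cite{R} gave a short proof of this by depth-first search. Ehard and Joos~\cite{EJ} obtained
explicit error terms, Krivelevich and Samotij~\cite{KS} found cycles of length $\Omega(k)$ for
$p=(1+\eps)/k$, and Glebov, Naves and Sudakov~\cite{GNS} determined the threshold for length at
least $k+1$. Recently, Christoph, M\"uyesser and Wigderson~\cite{CMW} and Hou and Yin~\cite{HY}
extended the results of~\cite{KLS} and~\cite{KS}, respectively, to graphs of average degree $k$.
A question behind much of this work, raised explicitly in~\cite{GNS}, is for which properties the
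complete graph is the extremal host.

For digraphs, the concluding remarks of~\cite{KLS} give a negative result. Replace each vertex of a
very long cycle by $k$ copies. Then whp some two consecutive classes are joined by no arc of $D[p]$,
so $D[p]$ has no cycles at all. For $p=c/k$ this example needs $e^{\Theta(k)}$ vertices. Our main
result is that among hosts of subexponential order, the complete digraph is asymptotically the worst,
whatever the value of $p$.

\begin{theorem}\label{th1}
Suppose that $\log n=o(k)$. Then for any $p=p(k)$, whp
\[
 \cf(D[p])\ge \cf(K[p])-o(k).
\]
Moreover, there is a continuous function $f:(1,\infty)\to(0,1]$ such that, for each fixed $c>1$, whp
$\cf(K[c/k])=(f(c)+o(1))k$ and $\cf(D[c/k])\ge (f(c)-o(1))k$.
\end{theorem}

The first statement holds under any coupling. Nothing is assumed about the in-degrees, expansion or
connectivity of $D$. The point of the theorem is the bound for general $D$: the existence of the
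limit $f(c)$ was shown for large $c$ by Anastos and Frieze~\cite{AF}, and that of its undirected
analogue for all $c$ by Bai, Wu and Yan~\cite{BWY}. Krivelevich, Lubetzky and Sudakov~\cite{KLuS}
showed that the proportion of vertices missed by a longest cycle in $K[c/k]$ is asymptotic to
$2e^{-c}$ as $c\to\infty$, and Theorem~\ref{th1} transfers their lower bound to all of our hosts.

In the range treated in~\cite{KLS,R} we can allow $n$ to be larger.

\begin{theorem}\label{th2}
If $pk\to\infty$ and $\log n=o(pk^2)$, then whp $\cf(D[p])\ge(1-o(1))k$.
\end{theorem}

For $p\le 1/2$, say, the condition on $n$ is exactly the right one. Indeed, fix $0<\eps<1/2$ and let
$j=\ceil{\eps k}$. Arrange $\ceil{e^{3pjk}}$ complete digraphs of order $k+1-j$ in a ring, and join
each vertex to $j$ vertices of the next one. All out-degrees are $k$, and $\log n\sim3\eps pk^2$.
The arcs from one complete digraph to the next are all absent with probability at least $e^{-2pjk}$.
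So whp this happens somewhere, and then $\cf(D[p])\le(1-\eps)k+1$.

For $c>1$ let $\rho=\rho(c)$ be the positive solution of $1-\rho=e^{-c\rho}$. Karp~\cite{Karp} and
{\L}uczak~\cite{Luczak} showed that whp the largest strong component of $K[c/k]$ has order
$(\rho^2+o(1))k$. Here too the complete digraph is extremal.

\begin{theorem}\label{th3}
Given $c>1$ and $\eps>0$ there is a $\gamma>0$ such that, if $k$ is large and $n\le e^{\gamma k}$, then
with probability at least $1-e^{-\gamma k}$ the digraph $D[c/k]$ has a strong component of order at least
$(\rho^2-\eps)k$.
\end{theorem}

The argument of~\cite{R} rests on the fact that an edge left untested by depth-first search joins a
vertex to one of its ancestors. In a digraph, such an arc may instead lead to a branch that has
already been abandoned. We control these arcs by a supermartingale (Lemma~\ref{lspent}), which
gives Theorem~\ref{th2}. We next prove Theorem~\ref{th3}, and then define $f$ and prove its continuity
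(Lemmas~\ref{llocal}--\ref{lcont}). The proof of Theorem~\ref{th1} splits into two cases. If random
walks in $D$ disperse, then the search finds a cycle of length more than $k$ for any $c>1$
(Lemma~\ref{lspread}). If not, then $D$ supports a well-connected Markov chain (Lemma~\ref{lchain}).
We use its stationary distribution to equalize the in-degrees, and show by convexity that this can
only make long paths harder to find (Lemmas~\ref{lblow} and~\ref{lreal}). Finally, we join the paths
using a second round of random arcs (Lemma~\ref{lconn}).

Deleting arcs if necessary, we assume throughout that every out-degree is exactly $k$. We write $V$
for the vertex set of $D$, and $N(v)$ for the set of out-neighbours of $v$ in $D$.

\bigskip
Our search has two integer parameters, $r\ge2$ and $1\le b\le k$. We may regard $D[p]$ as containing
$r$ independent copies of $D[p/r]$. A \emph{token} is a pair $(u,i)$ with $u\in V$ and $1\le i\le r$;
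it stands for the arcs leaving $u$ in the $i$th copy. We keep a stack of tokens, initially empty.
Whenever a vertex is \emph{reached}, its $r$ tokens are put on top of the stack. We repeat the following
until all vertices have been reached and the stack is empty.

\smallskip
If the stack is empty, reach any new vertex and call it a root. Otherwise take a \emph{step}: remove
the top token $(u,i)$. If fewer than $b$ vertices of $N(u)$ are unreached, call the step \emph{blocked}
and do nothing more. If not, choose $b$ unreached vertices of $N(u)$, and test the arcs from $u$ to
them in the $i$th copy. If any are present, the step \emph{succeeds}: pick one of these arcs uniformly at
random, and reach its end, which becomes a child of $u$.

\smallskip
There are $rn$ steps in all. Given the past, an unblocked step succeeds with probability
$s=1-(1-p/r)^b$, and the child is then uniformly distributed on the $b$ chosen vertices. When
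$(u,i)$ is on top, every token on the stack belongs to $u$ or to an ancestor of $u$. The arcs belonging
to a blocked token are never examined, so we are free to test them after the search.

\begin{lemma}\label{lblocked}
Suppose that $r$ is fixed, $\liminf rs>1$, and $\omega=o(k)$. Then whp at least $\omega$ steps are blocked.
\end{lemma}
\begin{proof}
Otherwise there are at least $rn-\omega$ unblocked steps, of which fewer than $n$ succeed. Since
$n>k$, this has probability $o(1)$ by a Chernoff bound.
\end{proof}

For a reached vertex $x$, let $h(x)$ be the current number of tokens above the lowest token of $x$,
with $h(x)=0$ once that token has been removed. Call $x$ \emph{spent} if $h(x)=0$. Note that the unspent
vertices have distinct values of $h$, and that each still has a token on the stack.

\begin{lemma}\label{lspent}
Suppose that $0<q<1$ and $z>0$ satisfy
\begin{equation}\label{qz}
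 (1-s)(q^{-1}-1)(1+z)\Bigl(1+\frac{zq}{1-q}\Bigr)\le s(1-q^{r-1}).
\end{equation}
With probability at least $1-1/k$, the following holds at all times and for all $v\in V$. If $m$
vertices of $N(v)$ have been reached and $j$ steps have been blocked, then the number of spent vertices
in $N(v)$ is at most
\[
 j+\frac{m\log(1+zq)+\log(nk)}{\log(1+z)}.
\]
\end{lemma}
\begin{proof}
Fix $v$ and consider
\[
 Y=(1+z)^{-j}\prod_x\frac{1+zq^{h(x)}}{1+zq},
\]
where $x$ runs over the reached vertices of $N(v)$. We claim that $Y$ is a supermartingale. A newly reached
vertex has $h=r-1\ge1$, so its factor is at most $1$, and the factors of spent vertices do not change.
Let $\Psi$ be the sum of $zq^{h(x)}/(1+zq^{h(x)})$ over the unspent $x$ in the product. Since their values of
$h$ are distinct, $\Psi\le zq/(1-q)$.

A successful step increases each positive $h(x)$ by $r-1$, and so multiplies the product by at most
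\[
 \exp\bigl(-(1-q^{r-1})\Psi\bigr)\le 1-(1-q^{r-1})\frac{\Psi}{1+\Psi}.
\]
Any other step decreases each positive $h(x)$ by $1$. This multiplies the product by some $F\ge 1$ with
$\log F\le(q^{-1}-1)\Psi$ and, using distinctness again,
\[
 F\le\prod_{h\ge1}\frac{1+zq^{h-1}}{1+zq^h}=1+z.
\]
So $Y$ does not increase in a blocked step. Also, $F-1\le F\log F\le(1+z)(q^{-1}-1)\Psi$, so by
\eqref{qz} it does not increase in expectation in an unblocked step. This proves the claim.

As $Y=1$ initially, the probability that it ever reaches $nk$ is at most $1/(nk)$. Each spent vertex
contributes $1+z$ to the numerator of the product, so taking logarithms and a union bound over $v$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Fix a small $\eps>0$, and take $r=2$, $b=\ceil{\eps k}$ and $z=1/q=e^{pb/6}$. Then $z\to\infty$ and
$1-s\le z^{-3}$, so \eqref{qz} holds for large $k$. By Lemma~\ref{lblocked}, whp there is a first blocked
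step, with token $(u,i)$, say. Just before it, more than $k-b$ vertices of $N(u)$ have been reached. By
Lemma~\ref{lspent}, whp only $O((k+\log n)/(pk))=o(k)$ of these are spent. Thus at least $(1-2\eps)k$
are ancestors of $u$, and at least $\eps k$ are ancestors at distance at least $(1-3\eps)k$.
Whp the $i$th copy contains an arc from $u$ to one of these, closing a cycle of at least this length.
\end{proof}

For strong components we use breadth-first search instead.

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $p=c/k$ and $G=D[p]$. We may assume that $\eps$ is small, and it suffices to find a strong component of order
$(\rho^2-O(\eps))k$. Say that an event is \emph{very likely} if it fails with probability $e^{-\Omega(k)}$.
Choosing $\gamma$ last, we may take union bounds over $O(nk)$ such events.

Let $R(X)$ be the set of vertices reachable in $G$ from a non-empty set $X$, including $X$ itself. We explore it
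by processing vertices in the order of their discovery. When $i$ vertices have been discovered, the
next vertex processed has at least $k-i$ undiscovered out-neighbours in $D$. So, for as long as the exploration lasts,
the number discovered after processing $j$ vertices can be coupled to be at least a $\Bin(k,1-(1-p)^j)$
variable. As $(1-e^{-cx})/x$ is decreasing and equals $1$ at $x=\rho$, there is an $\eta>0$ such that,
for $1\le j\le(\rho-\eps)k$,
\begin{equation}\label{bfs}
 \Pr\bigl(\text{$j$ vertices get processed, leaving fewer than $\eta j$ in the queue}\bigr)\le e^{-\eta j}.
\end{equation}
In particular, $\Pr(|R(X)|=j)\le e^{-\eta j}$. Fix an integer $\ell\ge2/(\eps\eta)$ and then a sufficiently small
$\delta>0$. Set $x=\floor{\delta k}$ and $g=\ceil{\eps\ell x}$. Call $v$ \emph{large} if $|R(v)|\ge g$, and
\emph{small} otherwise.

Let $X$ be a fixed set of $x$ vertices. Very likely, none of the $2^x$ sets $X'\subset X$ has
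$g\le|R(X')|\le2g$. In this case, adding the small vertices of $X$ one at a time, we see that together they reach
fewer than $g$ vertices. On the other hand, we may try to grow disjoint out-trees of order $\ell$ from the vertices of $X$ in turn.
At most $\ell x$ vertices ever have to be avoided. Comparing with a branching process with offspring
distribution $\Bin(k-\ell x,p)$, each attempt succeeds with conditional probability at least $\rho-\eps/2$.
So very likely at least $(\rho-\eps)x$ attempts succeed, and fewer than $\eps x$ of these start at small vertices.
Dividing each $N(v)$ into sets of size $x$ and a remainder, we conclude that the following event $\cG$ is very likely:
every $N(v)$ contains at least $(\rho-3\eps)k$ large vertices.

Now let $y=\floor{\zeta k}\le\eta g$, where $\zeta>0$ is a still smaller constant. Fix $v$ and $j$, process $j$ vertices
starting from $v$, and let $X$ consist of the next $y$ vertices in the queue, if these exist. Form $G^X$ by deleting all arcs
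starting in $X$. Given the exploration so far, $G^X$ is distributed as $G$ conditioned on an event of
probability $(1-p)^{ky}\ge e^{-2cy}$. Hence the probability that $X$ exists and $G^X\notin\cG$ is at most
$e^{2cy}\Pr(G\notin\cG)=e^{-\Omega(k)}$. Given $G^X\in\cG$, the vertices of $X$ independently send an arc to
a large vertex of $G^X$, each with probability at least $1-e^{-c(\rho-3\eps)}\ge\rho-3\eps$. So very likely $X$, if it exists,
contains at least $(\rho-4\eps)y$ large vertices of $G$.

By \eqref{bfs}, very likely these sets $X$ exist for every large $v$ and every $g\le j\le(\rho-\eps)k$. Taking
$j=g,g+y,g+2y,\ldots$, we find that $R(v)$ contains $(\rho^2-O(\eps))k$ large vertices whenever $v$ is large.
Choose a large $v$ with $|R(v)|$ minimal. Every large $u\in R(v)$ has $R(u)=R(v)$, and so lies in the strong component of $v$.
\end{proof}

\bigskip
To define $f$ we relax the problem, allowing many paths and cycles but charging for each path. Bai, Wu and
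Yan~\cite{BWY} use the corresponding relaxation, and its connection with weighted matchings, for the undirected binomial random graph.

Fix positive integers $\lambda$ and $m$. A \emph{network} is a directed multigraph, possibly with loops, in which each arc has
an integer \emph{profit} between $0$ and $m$; in an ordinary digraph all profits are $1$. A \emph{system} is a
set of arcs forming vertex-disjoint paths and cycles. Its \emph{value} is its total profit minus $\lambda$ times
its number of (non-trivial) paths, and $\val_\lambda(\Gamma)$ is the largest value of a system in $\Gamma$.
Removing an arc from a system costs at most $\lambda+m$. Thus changing the arcs leaving one vertex changes $\val_\lambda$
by at most $\lambda+m$.

A \emph{local rule} is a randomized procedure selecting a system in every network, with the following property for some
constant $R$. For each $j$, the distribution of the selection within distance $j$ of a vertex depends only on the
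isomorphism type of the ball of radius $j+R$ about it. (Distances here ignore the directions of arcs.) The next lemma is an
instance of the method of local improvements of Nguyen and Onak~\cite{NO}; here $|\Gamma|$ and $e(\Gamma)$ count vertices and arcs.

\begin{lemma}\label{llocal}
Given $\lambda$, $m$ and $\eps>0$, there is a local rule whose output in any network $\Gamma$ has expected value at least
$\val_\lambda(\Gamma)-\eps(|\Gamma|+e(\Gamma))$.
\end{lemma}
\begin{proof}
Ignoring the vertices of total degree more than a large constant costs at most $\eps e(\Gamma)$, so we may assume that the
degrees are bounded. Form a bipartite multigraph with vertices $v^+$ and $v^-$ for each vertex $v$ of $\Gamma$. Include an edge $v^+v^-$ of
weight $\lambda$ for each $v$, and an edge $u^+v^-$ of weight $\lambda+i$ for each arc $uv$ of profit $i$. The
edges of the second kind in a matching form a system, and the heaviest matching giving a particular system has weight
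$\lambda|\Gamma|$ plus its value. So we seek a nearly optimal matching.

Fix a large $j$. An \emph{improvement} of a matching is a connected set of at most $4j$ edges whose symmetric difference
with it is a heavier matching. Start with the empty matching. In each round, give the improvements independent uniform
priorities, and carry out those that beat all others with which they share a vertex. Each improvement is carried out
with probability bounded away from $0$, and gains at least $1$.

By deleting at most $|\Gamma|/j$ edges from an optimal matching, we can ensure that each component of its symmetric
difference with the current matching contains fewer than $2j$ of its edges. Hence, if the current weight is more than
$2(\lambda+m)|\Gamma|/j$ below the optimum, there are at least $|\Gamma|/(2j^2)$ improvements, and the expected gain in
the round is $\Omega(|\Gamma|)$. The total gain is at most $(\lambda+m)|\Gamma|$. So after a bounded number of rounds,
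the probability that the weight is still this far below the optimum is at most $1/j$.
\end{proof}

The value of a system is a sum of bounded local terms, one for each vertex. Lemma~\ref{llocal} therefore has the following
consequence. Let $\Gamma$ and $\Gamma'$ be (sequences of) random networks with deterministic orders and bounded expected average degrees.
Suppose that, for each fixed radius, the balls about uniformly random vertices of $\Gamma$ and $\Gamma'$ can be coupled to agree whp. Then
\begin{equation}\label{same}
 \E\val_\lambda(\Gamma)/|\Gamma|-\E\val_\lambda(\Gamma')/|\Gamma'|\to0.
\end{equation}
The local limit of $K[c/k]$ is the tree $\cT_c$ in which every vertex has $\Po(c)$ new out-neighbours and $\Po(c)$ new
in-neighbours, all independently. So we may define
\[
 f_\lambda(c)=\lim_{k\to\infty}\E\val_\lambda(K[c/k])/k\qquad\text{and}\qquad f(c)=\inf_\lambda f_\lambda(c).
\]
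By the bounded differences inequality, whp $\val_\lambda(K[c/k])=(f_\lambda(c)+o(1))k$. Since a cycle is a system, whp
\begin{equation}\label{upper}
 \cf(K[c/k])\le(f(c)+o(1))k.
\end{equation}
For $c>1$, whp $K[c/k]$ has a path of length $\Omega(k)$, by a theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. Thus $f(c)>0$.

To turn paths into cycles we use the following form of an argument of Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}.

\begin{lemma}\label{ljoin}
Let $A_1,B_1,\ldots,A_M,B_M$ be disjoint sets of vertices in a digraph, let $Z$ be any set of vertices, and let $1\le d\le M/4$.
Call a path from $A_i$ to $B_j$ with at most $t$ vertices a \emph{connector} from $i$ to $j$. Suppose that for all disjoint
$I,J\subset[M]$ of size $d$ there are more than $|Z|+tM$ disjoint connectors from $I$ to $J$. Then there is a cyclic
sequence of at least $M-4d$ distinct indices with a connector from each to the next, the connectors being disjoint from each
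other and from $Z$.
\end{lemma}
\begin{proof}
Run the usual depth-first search on $[M]$. Move from $i$ to an unreached index $j$ whenever there is a connector from $i$ to $j$ avoiding $Z$ and
all connectors chosen earlier, and choose such a connector. If there is no such $j$, then $i$ is finished and leaves the stack. The forbidden set only grows, and has at most $|Z|+tM$ vertices.
At some moment the numbers of finished and unreached indices are equal. No permitted connector leads from a finished index to an unreached one,
so both numbers are less than $d$, and the stack holds more than $M-2d$ indices. Now add a permitted connector from one of its last $d$
indices to one of its first $d$.
\end{proof}

\begin{lemma}\label{lcont}
The function $f$ is continuous on $(1,\infty)$.
\end{lemma}
\begin{proof}
Each $f_\lambda$ is non-decreasing and $(\lambda+1)$-Lipschitz, so $f$ is non-decreasing and right-continuous. Fix $c>1$ and
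$0<\eta<f(c)/10$. It suffices to find $c'<c$ with $f(c')\ge(1-8\eta)(f(c)-\eta)$.

We claim that there are $c_1<c$, $\gamma>0$ and $\ell$ such that, for any fixed $c'\in[c_1,c]$, whp $G=K[c'/k]$ has the following two properties.
First, $G-Z$ has a strong component of order at least $(\rho(c)^2-\eta^3)k$ whenever $|Z|\le\gamma k$. This follows from
Theorem~\ref{th3} applied to $K-Z$, the continuity of $\rho$, and a union bound over $Z$. Second, the set $W$ of vertices that can
reach at least $\ell$ vertices and be reached from at least $\ell$ vertices has size at most $(\rho(c)^2+\eta^3)k$. This
follows from the convergence in probability of the local structure of $K[c/k]$ to $\cT_c$.

Given these properties, two subsets of $W$ of size more than $2\eta^3k$ cannot be separated by deleting $\gamma k$ vertices, since both meet the
remaining large strong component. By Menger's theorem there are more than $\gamma k$ disjoint paths from one to the other, and
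at least $\gamma k/2$ of these have at most $t=\ceil{3/\gamma}$ vertices.

Choose $L$ large, and then $c'\in[c_1,c)$ so that $f_L(c')\ge f(c)-\eta/2$. The expected number of cycles in $G$ of any fixed length is bounded, so whp
every system contains $o(k)$ cycles. Take an optimal system for $\lambda=L$, open its cycles, and cut it into paths of $L$ vertices,
discarding the remainders. Whp this gives $M$ disjoint paths, where $ML\ge(f(c)-\eta)k$. Let $B_i$ and $A_i$ consist of the first and last
$\ceil{\eta L}$ vertices of the $i$th path, and let $d=\ceil{\eta M}$. Any $d$ of these sets together contain at least $\eta^2ML/2>2\eta^3k$ vertices of $W$.

Since $L$ is large, we may apply Lemma~\ref{ljoin} a total of $h=\ceil{1/\eta}$ times, each time avoiding all earlier connectors.
Each application gives a closed walk of length at least $(1-7\eta)ML$. Altogether these walks visit any vertex at most $h+1$ times:
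$h$ times along the paths, and once in a connector. Count the uses of each arc, divide by $h+1$, and fill in the diagonal to obtain a doubly stochastic matrix.
By Birkhoff's theorem this is an average of permutation matrices. So $G$ contains disjoint cycles covering at least $(1-8\eta)ML$ vertices.
These form a system with no paths, giving the required bound on $f_\lambda(c')$ for every $\lambda$.
\end{proof}

\bigskip
We now return to a general host $D$. From here on we fix constants $c>c_0>1$ and $c_0/c<\beta<1$, and set $b=\ceil{\beta k}$. A \emph{$b$-walk} is a
random sequence $X_0,X_1,\ldots$ of vertices, adapted to some filtration, in which, given the past, $X_{i+1}$ is uniform on some
$b$-element subset of $N(X_i)$. Let $\tau_k(T)$ be the supremum, over all $b$-walks and all $v\in V$, of
\[
 \frac1T\,\E\,\bigl|\{1\le i\le T: X_i\in N(v)\}\bigr|.
\]

\begin{lemma}\label{lspread}
There is a $\delta=\delta(c,\beta)>0$ with the following property. If $\log n=o(k)$, and $\tau_k(T)\le\delta$ for some fixed $T$ and all $k$,
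then whp $\cf(D[c/k])>k$.
\end{lemma}
\begin{proof}
Run the search with $p=c/k$ and with $r$ fixed so that $r(1-e^{-\beta c/r})>1$. Then $\lim rs>1$, that is, $\lim(1-s)/s<r-1$. So \eqref{qz} holds
for large $k$ if we fix first $q$ close to $1$ and then $z$ close to $0$. Let
\[
 \kappa=1-\frac{\log(1+zq)}{\log(1+z)}>0\qquad\text{and}\qquad\delta=\kappa(1-\beta)/5,
\]
and choose integers $\omega\to\infty$ with $\omega\log n=o(k)$. By Lemmas~\ref{lblocked} and~\ref{lspent}, whp there are $\omega$ blocked steps, and for each of
the first $\omega$ blocked tokens $(u,i)$, the set $N(u)$ contains at least $\kappa(k-b)-o(k)\ge4\delta k$ ancestors of $u$.

We claim that whp, for every $v$ and every $u$ reached before the $\omega$th blocked step, at most $3\delta k$ of the $k$ nearest ancestors of $u$ lie in $N(v)$.
To see this, toss in advance the coins that decide whether each step will succeed if it is unblocked, and condition on them. Number the vertices in the order in which they are reached.
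Fix $v$, a number $j\le n$, and a set $E$ of fewer than $\omega$ steps. As long as the blocked steps are exactly those in $E$, the numbered forest
grows deterministically. In particular, the numbers of the (at most) $k$ nearest ancestors of the $j$th vertex are determined by $E$. The vertices receiving these
numbers form a $b$-walk, which we continue arbitrarily if the blocked steps depart from $E$.

In each block of $T$ moves, this walk has conditional expectation at most $\delta T$ for its number of visits to $N(v)$. By the Azuma--Hoeffding inequality, it makes more than $3\delta k$
visits with probability $e^{-\Omega(k)}$. There are at most $n^2(rn+1)^\omega=e^{o(k)}$ choices for $v$, $j$ and $E$, so the claim follows.

Thus whp each of the first $\omega$ blocked tokens has at least $\delta k$ untested arcs to ancestors at distance more than $k$. The probability that none of
them is present is at most $e^{-\omega\delta c/r}=o(1)$.
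\end{proof}

When the lemma does not apply, we obtain a Markov chain that almost always follows arcs of $D$, spends a positive fraction of its time in a set of size $O(k)$,
and has no bottleneck between sets of positive measure. For a matrix $P$ we write $P(x,B)=\sum_{y\in B}P(x,y)$.

\begin{lemma}\label{lchain}
Suppose that, for every fixed $T$, we have $\tau_k(T)>\delta$ for all large $k$. Then, along a subsequence, there are stationary Markov chains
$(X_i)_{i\in\mathbb Z}$ on $V$, with transition matrices $P$ and marginal distributions $\pi$, having the following properties, where $w=b\pi$.
\begin{enumerate}
\item[(i)] $P(x,y)\le1/b$ for all $x$ and $y$, so $w\le1$. Also, $\min_xP(x,N(x))\to1$.
\item[(ii)] $\E w(X_0)\ge2a_0$ for some constant $a_0>0$.
\item[(iii)] For every $a>0$ there is an $m$ such that, for large $k$, every $B\subset V$ with $\pi(B)\ge a$ satisfies $\Pr(X_1,\ldots,X_m\notin B)\le a$.
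\end{enumerate}
\end{lemma}
\begin{proof}
Consider pairs $(\mu,Q)$, where $\mu$ is a probability distribution on $V$, and $Q$ is a stochastic matrix supported on the arcs of $D$ with entries at most $1/b$.
The \emph{energy} of the pair is $b\|\mu Q\|_2^2$; this is at most $1$, since $\mu Q\le1/b$. Call a sequence of pairs, defined for infinitely many $k$,
\emph{admissible} if $\|\mu Q-\mu\|_1\to0$.

By assumption, there are $T=T(k)\to\infty$, vertices $v$ and $b$-walks $(Y_i)$ such that $\mu(x)=T^{-1}\sum_{i=1}^T\Pr(Y_i=x)$ satisfies $\mu(N(v))>\delta$. Define $Q$ by
\[
 \mu(x)Q(x,y)=\frac1T\sum_{i=1}^T\Pr(Y_i=x,\ Y_{i+1}=y),
\]
taking $Q(x,\cdot)$ uniform on $N(x)$ if $\mu(x)=0$. Then $\|\mu Q-\mu\|_1\le2/T$, and by Cauchy--Schwarz the energy is at least $\beta\delta^2-o(1)$. Thus the supremum $e^*$
of the limiting energies of admissible sequences is positive. By a diagonal argument, it is attained. From now on $(\mu,Q)$ denotes a sequence attaining it.

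We claim that for every $a>0$ there is a $\gamma>0$ such that, for large $k$,
\begin{equation}\label{cut}
 \sum_{x\notin A}\mu(x)Q(x,A)\ge\gamma\qquad\text{whenever }a\le\mu(A)\le1-a.
\end{equation}
If not, then along a subsequence there are sets $A$ for which $\mu(A)\to\alpha\in(0,1)$ and the flow in \eqref{cut} tends to $0$. By admissibility, the flow out of $A$ also
tends to $0$. Let $\mu_1$ and $\mu_2$ be $\mu$ conditioned on $A$ and on $A^{\rm c}$. Then both sequences $(\mu_i,Q)$ are admissible, and
\[
 b\langle\mu_1Q,\mu_2Q\rangle\le(\mu_1Q)(A^{\rm c})+(\mu_2Q)(A)\to0.
\]
This gives $e^*\le(\alpha^2+(1-\alpha)^2)e^*$, a contradiction.

Suppose that $\mu(B)\ge a$. Let $B_0=B$, and form $B_{i+1}$ by adding to $B_i$ all $x$ with $Q(x,B_i)\ge\gamma/2$. By \eqref{cut}, this adds measure at least $\gamma/2$ as long as
$\mu(B_i)\le1-a$. So $\mu(B_t)>1-a$, where $t=\ceil{2/\gamma}$. From any vertex of $B_t$, the chain with matrix $Q$ hits $B$ within $t$ moves with probability at least $(\gamma/2)^t$.
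Hence its expected number of visits to $B_t$ before hitting $B$ is at most a constant $C=C(a)$. Starting from $\mu$, it lies outside $B_t$ at any fixed time with probability at most $a+o(1)$.
It follows that its first $m$ terms all miss $B$ with probability at most $a+C/m+o(1)$.

It remains to make the chain exactly stationary. Let $\theta=\|\mu Q-\mu\|_1^{1/2}+1/k$ and $\sigma=\mu Q$, and set
\[
 P(x,y)=(1-\theta)Q(x,y)+\theta\sigma(y),\qquad\pi=\theta\sum_{i\ge0}(1-\theta)^i\sigma Q^i.
\]
Then $\pi P=\pi$, (i) holds, and $\|\pi-\mu\|_1\le\|\mu Q-\mu\|_1/\theta\to0$. Since $\pi$ and $\sigma$ are at most $1/b$, we have $\E w(X_0)=b\|\pi\|_2^2\to e^*$, giving (ii).
Over any fixed number of moves the two chains can be coupled to agree whp, so (iii) follows from the previous paragraph, applied with $a/2$ in place of $a$.
\end{proof}

For the next three lemmas we work with this chain. Let $P'(x,y)$ equal $P(x,y)$ if $xy$ is an arc of $D$, and $0$ otherwise. For $N\ge1$, let $G_N$ be the random
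multidigraph on $V\times[N]$ with $\Po(c_0P'(x,y)/N)$ arcs from $(x,i)$ to $(y,j)$, all independently. We call $x$ the \emph{type} of $(x,i)$.
Ignoring multiplicities, we may regard $G_1$ as a subgraph of $D[c_0/b]$. The plan is to find long paths in $G_N$ for very large $N$, and then transfer them to $G_1$ using \eqref{same}.
Used directly, \eqref{same} would give an error $o(n)$, which is useless. We shall therefore contract the paths onto a set of $O(k)$ vertices.

Fix $0<\eps<f(c_0)/20$. Passing to a subsequence, we may assume that the distribution of $w(X_0)$ converges weakly to a measure $\nu$ on $[0,1]$. Choose $\gamma_*=\gamma_*(k)\to0$ so slowly that
$\liminf\Pr(w(X_0)\le\gamma_*)\ge\nu(\{0\})$, and call $x$ \emph{light} if $w(x)\le\gamma_*$. For every fixed $\gamma>0$ we then have
\begin{equation}\label{middle}
 \limsup\Pr\bigl(\gamma_*<w(X_0)\le\gamma\bigr)\le\nu((0,\gamma]).
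\end{equation}
Let $U_0=\{x:w(x)\ge a_0\}$, so $\pi(U_0)\ge a_0$ by (ii). Using (iii), choose an even $m_0$ and then $0<\gamma_1\le a_0$ so that, for large $k$,
\begin{equation}\label{first}
 \Pr(X_1,\ldots,X_{m_0/2}\notin U_0)\le\eps,\qquad\nu((0,\gamma_1])<\eps/m_0.
\end{equation}
Next let $L$ be an arbitrary positive integer constant, and set $\lambda=Lm_0$. Choose $m\ge m_0$ and then $0<\gamma_2\le\gamma_1$ so that
\begin{equation}\label{second}
 \Pr(X_1,\ldots,X_m\notin U_0)\le\eps/\lambda,\qquad\nu((0,\gamma_2])<\eps/(\lambda m).
\end{equation}
Let $U=\{x:w(x)\ge\gamma_1\}$ and $H=\{x:w(x)\ge\gamma_2\}$, and call the elements of $H$ \emph{hubs}. Then $U_0\subset U\subset H$ and $a_0b\le|H|\le b/\gamma_2$.
It is important that $U$ and $m_0$ do not depend on $L$. We say that a vertex of $G_N$ is light, is a hub, or is in $U$ if this is true of its type.

A \emph{link} is a path or cycle of length between $1$ and $m$ that starts and ends at hubs and has only light interior vertices. Its \emph{profit} is its length if it starts in $U$ and
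has length at most $m_0$, and is $0$ otherwise. A \emph{link system} is a set of links with distinct starts, distinct ends and disjoint interiors. The links fit together into disjoint
paths and cycles, and the value of the link system is its total profit minus $\lambda$ times the number of these paths. Let $\Phi(G)$ be the largest value of a link system in $G$.

The next lemma is the heart of the comparison with $K$. Its first step modifies the model one vertex at a time, in the spirit of McDiarmid's comparison inequalities~\cite{McD}.

\begin{lemma}\label{lblow}
If $k$ is large, and $N$ is large enough in terms of $k$, then $\E\Phi(G_N)\ge(f(c_0)-9\eps)bN$.
\end{lemma}
\begin{proof}
Let $v$ be a vertex of type $y$. Suppose that we multiply the Poisson means of all arcs ending at $v$ by a common random factor $\xi$, equal to $1/w(y)$ with probability $w(y)$ and to $0$ otherwise.
We claim that this does not increase $\E\Phi$. Condition on all arcs not ending at $v$. A link system uses at most one arc ending at $v$. So $\Phi$ is the maximum of its value $\Phi_0$ with no such arc and
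its values $\Phi_u$ with the single arc $uv$, over those $uv$ that are present. For $t\ge\Phi_0$ it follows that $\Pr(\Phi\le t\mid\xi)=e^{-\theta_t\xi}$, where $\theta_t$ is the sum of the original means of the
arcs $uv$ with $\Phi_u>t$. As $\E\xi\le1$, the claim follows from Jensen's inequality.

Make this change independently at every vertex in turn, and delete the vertices with $\xi=0$. The resulting digraph $G'$ satisfies $\E\Phi(G')\le\E\Phi(G_N)$. It has
$\Bin(N,w(y))$ vertices of type $y$, and the mean number of arcs from a given vertex of type $x$ to one of type $y$ is $c_0P'(x,y)/(Nw(y))$.
Form $G''$ by adding independent \emph{false} arcs, so as to replace $P'$ by $P$ in this formula.

Let $N\to\infty$ with $k$ fixed. Then $G''$ has $(1+o(1))bN$ vertices, whose types have limiting distribution $\pi$. A vertex of type $x$ has in the limit $\Po(c_0P(x,y))$ out-neighbours and
$\Po(c_0\pi(y)P(y,x)/\pi(x))$ in-neighbours of type $y$. Both means sum to $c_0$ over $y$, the second because $\pi$ is stationary. So the local limit of $G''$ is $\cT_{c_0}$. Moreover,
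given this tree, the types along any directed path through its root are distributed as the chain $(X_i)$.

Let $\lambda'=\ceil{3\lambda m/\eps}$. Lemma~\ref{llocal} gives a local rule, for unit profits and charge $\lambda'$, whose expected value per vertex in $\cT_{c_0}$ is at least $f(c_0)-\eps>0$.
Apply it to $G''$, without telling it the types or which arcs are false. In expectation it selects at least $(f(c_0)-\eps-o(1))bN$ arcs, forming cycles and at most $(1+o(1))bN/\lambda'$ paths.
Call a vertex of this system \emph{central} if it is on a cycle, or has at least $m$ predecessors and $m$ successors on its path. The expected number of non-central vertices of the system is at most $\eps bN/\lambda$.
Since the rule ignores types, the types along the system around a central vertex are distributed in the limit as $X_{-m},\ldots,X_m$.

The links consisting of selected arcs that are not false form a link system in $G'$. The arc leaving a central vertex lies in a link of positive profit provided the following all hold: no nearby selected arc is false, both
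$X_{1-m_0/2},\ldots,X_0$ and $X_1,\ldots,X_{m_0/2}$ meet $U_0$, and each of these $m_0$ types is light or in $U$. By (i), \eqref{middle} and \eqref{first}, this fails with probability at most $3\eps+o(1)$,
where the $o(1)$ now refers to $k\to\infty$. So the expected total profit is at least $(f(c_0)-5\eps-o(1))bN$.

Each path of the link system starts at a selected hub at which none of its links ends. A central hub is the end of a link provided none of the preceding $m$ arcs is false, and $X_{-m},\ldots,X_{-1}$ meet $U_0$ and are all light or hubs.
By (i), \eqref{middle} and \eqref{second}, these conditions fail with probability at most $2\eps/\lambda+o(1)$. Including the non-central vertices, the expected total charge is at most $(3\eps+o(1))bN$, and the result follows.
\end{proof}

\begin{lemma}\label{lreal}
With high probability, $G_1$ contains a link system that forms no cycles and has value at least $(f(c_0)-10\eps)b$.
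\end{lemma}
\begin{proof}
We define a network $\Lambda_N$ on $H\times[N]$ that imitates the links of $G_N$. Place one particle at each hub. When a particle \emph{reproduces}, it samples a fresh copy of the arcs of $G_N$ leaving its
position, and has a child at the end of each. The initial particles reproduce, as do the particles at light vertices in generations $1,\ldots,m-1$; no others do. Each non-initial particle at a hub gives an arc of $\Lambda_N$ from
the position of its initial ancestor to its own. This arc has profit defined as for links, with the generation playing the role of the length.

Generate the particles one family of children at a time, and let $G_N$ use at each vertex the first copy sampled there, if there is one. Call a hub \emph{bad} if one of the particles descended from it
shares a light vertex with another particle. For the other hubs, the arcs of $\Lambda_N$ correspond exactly to the links of $G_N$, and links from different hubs of this kind have disjoint interiors.

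Since $w\ge\gamma_2$ on $H$ and $wP=w$, the expected number of particles at a given vertex of type $y$ is at most
\[
 \sum_{i=0}^mc_0^i\sum_{x\in H}P^i(x,y)=O(w(y)).
\]
So the expected number of pairs of particles from different hubs sharing a light vertex is $O(N\sum_{y\text{ light}}w(y)^2)=O(\gamma_*bN)$. The particles from a single hub are contained in a $\Po(c_0)$
Galton--Watson tree of depth $m$ whose types evolve by $P$. Given the particles generated earlier, a particle in this tree has any specified type with probability at most $1/b$. So pairs from the same hub contribute $O(N)$.
Thus the expected number of bad hubs is $o(k)N$, uniformly in $N$. Taking $N=N(k)$ as in Lemma~\ref{lblow} and deleting the links that start at bad hubs, we obtain
\begin{equation}\label{big}
 \E\val_\lambda(\Lambda_N)\ge(f(c_0)-9\eps-o(1))bN.
\end{equation}

Next we show that $\Lambda_N$ and $\Lambda_1$ look alike locally. The \emph{list} of a vertex records, for each arc leaving it, the profit and the type of the end. The lists are independent, the distribution of each depends only on the type of its
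owner, and the second coordinates of the ends are independent and uniform in $[N]$. By the Galton--Watson description, for fixed $j$ and any $y_1,\ldots,y_j\in H$, each list satisfies
\begin{equation}\label{tuples}
 \E\,\bigl|\{j\text{-tuples of distinct entries with types }y_1,\ldots,y_j\}\bigr|=O(k^{-j}).
\end{equation}
Define a random tree $\cS$, not depending on $N$, as follows. The root has a uniformly random type in $H$. A vertex that has no list yet is given an independent one, and each unused entry of a list leads to a new vertex.
In addition, each vertex of type $y$ receives new in-neighbours. For each $x\in H$, each possible list $\ell$, and each entry of $\ell$ of type $y$, it receives a Poisson number of in-neighbours of type $x$ and list $\ell$, joined to it by that entry.
The mean is the probability that a vertex of type $x$ has list $\ell$. By \eqref{tuples} and the bound $|H|=O(k)$, balls of fixed radius in $\cS$ have bounded expected size.

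Explore $\Lambda_N$ from a random vertex by two operations: reveal the arcs leaving a discovered vertex, or reveal the undiscovered in-neighbours of a discovered vertex together with all arcs leaving them.
Suppose that only boundedly many vertices have been discovered. Then the unrevealed sets of outgoing arcs are independent, each conditioned on an event of probability $1-O(1/(kN))$. The second operation involves
$O(kN)$ independent candidates, each succeeding with probability $O(1/(kN))$. Replacing them by the Poisson variables above therefore changes the distribution by $O(1/k)$ in total variation.
By \eqref{tuples} with $j\le3$, the probability that an operation reveals an additional arc to a discovered vertex, or finds a new vertex twice, is also $O(1/k)$.
So, uniformly in $N\ge1$, a ball of fixed radius in $\Lambda_N$ can be coupled to agree whp with that in $\cS$.

Now \eqref{same} and \eqref{big} give $\E\val_\lambda(\Lambda_1)\ge(f(c_0)-9\eps-o(1))b$. As there are $O(k)$ independent lists, the bounded differences inequality gives the same lower bound on $\val_\lambda(\Lambda_1)$ whp.
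By \eqref{tuples}, the expected number of cycles of any fixed length in $\Lambda_1$ is bounded, so whp an optimal system has $o(k)$ cycles. Delete an arc from each of these, and all arcs starting at bad hubs.
Whp this costs $o(k)$, and what remains corresponds to a link system in $G_1$.
\end{proof}

To join up the resulting paths we use an independent copy of $D[p']$, where $p'=(c-c_0/\beta)/k$. There may be no arcs of $D$ inside $U$, so we connect through the set $Z$ of vertices having out-degree $0$ in $G_1$.

\begin{lemma}\label{lconn}
For every $a>0$ there are constants $t$ and $\gamma>0$, not depending on $L$, such that whp $G_1$ has the following property. For any disjoint $A,B\subset U$ of size at least $ak$, with probability at least
$1-e^{-\gamma k}$ the digraph $D[p']$ contains at least $\gamma k$ disjoint paths from $A$ to $B$, each having at most $t$ vertices and having its interior in $Z$.
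\end{lemma}
\begin{proof}
Such sets satisfy $\pi(A),\pi(B)\ge a\gamma_1$. By (i) and (iii) there is a $t$ such that, with probability at least $a\gamma_1/3$, the chain starts in $A$ and reaches $B$ in fewer than $t$ moves, all along arcs of $D$.
Since $\pi\le1/b$,
\begin{equation}\label{walks}
 \sum_{i=1}^{t-1}\sum_{x\in A}(P')^i(x,B)\ge a\gamma_1b/3.
\end{equation}
For $x,y\in V$, let $W_i(x,y)$ be the contribution to $(P')^i(x,y)$ from walks with all interior vertices in $Z$. Vertices lie in $Z$ independently, each with probability at least $e^{-c_0}$, so
$\E W_i(x,y)\ge e^{-c_0t}(P')^i(x,y)$. Only pairs of walks sharing an interior vertex contribute to the variance. Two independent $P$-walks from $x$ share such a vertex with probability at most $t^2/b$, and the last move of each has weight at most $1/b$.
Hence the variance is at most $t^2/b^3$. As $|U|=O(k)$, whp
\[
 \sum_{i=1}^{t-1}\sum_{x,y\in U}|W_i(x,y)-\E W_i(x,y)|\le k^{2/3}.
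\]
Suppose that this holds. By \eqref{walks}, there is a constant $\eta>0$ such that, for any $A$ and $B$ as in the statement, some $i<t$ has $W_i(x,B)\ge\eta$ for at least $\eta k$ vertices $x\in A$.

Note that $W_j(x,B)\le1$ always. If $j\ge2$ and $W_j(x,B)\ge\eta'$, then at least $\eta'b/2$ vertices $y\in N(x)\cap Z$ have $W_{j-1}(y,B)\ge\eta'/2$. If $W_1(x,B)\ge\eta'$, then $|N(x)\cap B|\ge\eta'b$.
So from each of our $\eta k$ vertices we can move through $Z$ to $B$ in $i$ stages, with at least $2^{-t}\eta b$ choices at each stage. Select $\floor{2^{-t-1}\eta b/t}$ of these starting vertices. Try to build such a path
in $D[p']$ from each in turn, avoiding the other starting vertices and all vertices used earlier. At least half of the choices remain available at every stage, and the corresponding arcs are untested.
So each attempt succeeds with conditional probability bounded away from $0$, and a Chernoff bound completes the proof.
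\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
First let $p=c/k$ with $c>1$ fixed. We show that, for any $c_0$, $\beta$ and $\eps$ as above, whp
\begin{equation}\label{goal}
 \cf(D[p])\ge(1-12\eps)(f(c_0)-10\eps)\beta k.
\end{equation}
It suffices to show that every subsequence has a further subsequence along which this holds. By Lemma~\ref{lspread}, we may thus assume that the hypothesis of Lemma~\ref{lchain} is satisfied.
Pass to a subsequence and define $m_0$, $\gamma_1$ and $U$ as above. Apply Lemma~\ref{lconn} with $a=\eps^3\beta/m_0^3$ to obtain $t$ and $\gamma$, and only then choose $L$ large.
Since $c_0/b+p'\le p$, we may regard $D[p]$ as containing $G_1$ and an independent copy of $D[p']$.

Condition on $G_1$, assuming the conclusions of Lemmas~\ref{lreal} and~\ref{lconn}. Cut each path of the link system into groups of consecutive links, each group containing exactly $L$ links of positive profit.
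The remainder of each path has profit less than $Lm_0=\lambda$, and we discard it. Deleting the last vertex of each group leaves $M$ disjoint paths, none of which meets $Z$. The total profit $\Pi$ of the groups satisfies
\[
 \Pi\ge(f(c_0)-10\eps)b\ge\eps b\qquad\text{and}\qquad ML\le\Pi\le MLm_0.
\]
Call the starting vertices of the links of positive profit \emph{ports}. Each path has $L$ ports, all in $U$, so $M\le k/(\gamma_1L)$.

Let $j=\ceil{\eps L/m_0}$ and $d=\ceil{\eps M/m_0}$, and let $B_i$ and $A_i$ consist of the first and last $j$ ports of the $i$th path. The union of any $d$ of these sets has size
$dj\ge\eps^2\Pi/m_0^3\ge ak$. Since $L$ is large, $4^Me^{-\gamma k}\to0$ and $tM<\gamma k$. So whp the hypothesis of Lemma~\ref{ljoin} holds, with no vertices forbidden initially, for connectors in $D[p']$
having their interiors in $Z$. The proof of that lemma applies unchanged to this restricted family of connectors.

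The connectors and the paths now form a single cycle, which enters each path that it uses in $B_i$ and leaves it in $A_i$. It misses at most $4d$ paths, and at most $2j$ links of positive profit in each of the others.
For $L$ and $k$ large, its length is therefore at least
\[
 \Pi-4dLm_0-2jm_0M\ge\Pi-12\eps ML\ge(1-12\eps)\Pi.
\]
This proves \eqref{goal}. Letting $\eps\to0$, $\beta\to1$ and $c_0\to c$, and using Lemma~\ref{lcont}, we see that whp $\cf(D[c/k])\ge(f(c)-o(1))k$. This applies in particular to $D=K$, where it matches \eqref{upper}.

Finally, let $p=p(k)$ be arbitrary. Passing to a subsequence, we may assume that $pk\to c\in[0,\infty]$. If $c\le1$, then whp $\cf(K[p])=o(k)$, by monotonicity and the result of Karp and {\L}uczak.
If $1<c<\infty$, then the required inequality follows from what we have just proved, monotonicity in $p$, and the continuity of $f$. If $c=\infty$, it follows from Theorem~\ref{th2}.
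\end{proof}

\end{document}
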